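# A cut-and-paste proof of the Freiji–Hainzl–Seiringer theorem on the spin-polarized BCS gap equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiji, Hainzl and Seiringer placed the solvability of the spin-polarized BCS gap equation between two linear spectral conditions. We give a short proof of their theorem. We replace a state by the Gibbs state of its own gap function on a set $A$ of momenta. The change in energy equals the mean-field prediction up to $O(|A|^{5/3})$. This one estimate gives both the gap equation and the existence of a minimizer. The functional is never differentiated, the concavity of the matrix entropy is not used, and zero temperature is included.

## 1. Introduction

### 1.1 The theorem

Fix $\bar\mu\in\mathbb R$, $\delta\ge0$, $T\ge0$ and a real potential $U=\lambda V\in L^{3/2}(\mathbb R^3)$. Put $\xi=\xi(p)=p^2-\bar\mu$. We ignore the null set $\{\xi=0\}$. Fourier transforms and convolutions carry the factor $(2\pi)^{-3/2}$.

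A *state* is a matrix function

$$G(p)=\begin{pmatrix}\gamma_+(p)&a(p)\\ \overline{a(p)}&1-\gamma_-(p)\end{pmatrix},\qquad 0\le G(p)\le1,$$

with $\gamma_\pm\in L^1(\mathbb R^3,(1+p^2)dp)$. The constraint implies $|a|\le\frac12$ and $|a|^2\le\gamma_\pm$. Hence $a=\hat\alpha$ with $\alpha\in H^1(\mathbb R^3)$. The BCS functional is

$$\mathcal F(G)=\frac12\int f_{\xi(p)}(G(p))\,dp+Q(\alpha),\qquad Q(\alpha)=\int U|\alpha|^2dx,$$

where

$$f_\xi(G)=(\xi-\delta)\gamma_++(\xi+\delta)\gamma_-+T\operatorname{Tr}\varphi(G),\qquad \varphi(n)=n\ln n+(1-n)\ln(1-n).$$

These are the functional and the domain of [FHS]. The $4\times4$ matrix used there has as its eigenvalues those of $G$ and of $1-G$.

For $E>0$ and $z\in\mathbb C$ let

$$\tau(E)=\frac12\Big(\tanh\frac{E+\delta}{2T}+\tanh\frac{E-\delta}{2T}\Big),\qquad k(E)=\frac E{\tau(E)},$$

$$K^z(p)=k\Big(\sqrt{\xi^2+|z|^2}\Big),\qquad \widetilde K(p)=\inf_{x>0}K^x(p).$$

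The *gap equation* is

$$\Delta=-\hat U*\frac{\Delta}{K^\Delta}.\tag{1}$$

As in [HHSS], and implicitly in [FHS], solutions are taken in the energy space: $\Delta/K^\Delta$ is the Fourier transform of an $H^1$ function. The operators below are defined by their quadratic forms.

**Theorem** ([FHS, Theorem 1 and Proposition 1]). *The functional $\mathcal F$ has a minimizer. Moreover:*

*(i) If $K^0(-i\nabla)+U$ has a negative eigenvalue, then every minimizer has $\alpha\ne0$.*

*(ii) If a minimizer has $\alpha\neq0$, then $\Delta=-2\hat U*\hat\alpha$ is a non-trivial solution of (1).*

*(iii) If (1) has a non-trivial solution, then $\widetilde K(-i\nabla)+U$ has a negative eigenvalue.*

**The meaning of $T=0$.** Here $\tau(E)=1$ for $E>\delta$, while $\tau(E)=0$ and $k(E)=\infty$ for $E<\delta$. On the level set $\{\xi^2+|\Delta|^2=\delta^2\}$, equation (1) contains $\tanh(0/0)$, which [FHS] does not define. As is usual at a Fermi level, we allow $\tau$ to be any measurable function of $p$ with values in $[0,1]$ on this set. The operators in (i) and (iii) do not depend on this choice, and $\widetilde K=\max(|\xi|,\delta)$. See also Remark 2.

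### 1.2 Earlier proofs

The balanced case $\delta=0$ is due to Hainzl, Hamza, Seiringer and Solovej [HHSS]. The proof in [FHS] follows their scheme.

* For existence it refers to [HHSS], where the concavity of the entropy is combined with Mazur's theorem and Fatou's lemma.
* For (ii) it differentiates $\mathcal F$ in $\gamma_+$, $\gamma_-$ and $\alpha$, away from the boundary of $\{0\le G\le1\}$. A separate argument, again taken from [HHSS], shows that a minimizer avoids this boundary. The three resulting equations are then solved.
* For (i) it differentiates the entropy twice.
* The case $T=0$ is left to the reader.

Bräunlich, Hainzl and Seiringer [BHS, Lemma 2] gave a more concise matrix derivation of the gap equation in a balanced model with $T>0$. It still differentiates the entropy and still needs the boundary argument. See [HS] for a review.

Lemm and Roos [LR] recently proved that the polarized model has a first-order phase transition. For $T>0$, their Lemma 3.1 applies the Gibbs variational principle at fixed gap, inverts the relation between gap and pairing, and checks that the resulting states are admissible. This reduces $\mathcal F$ to a functional of $\alpha$, given by a Legendre transform. The gap equation then appears as its Euler–Lagrange equation, and $K^0+U$ as its Hessian.

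### 1.3 What is new

The new element is the inequality of Lemma 2, which holds for every state. Applied to a minimizer, it gives (ii) at once. Applied to a minimizing sequence, it gives existence. Part (i) then needs only one trial state.

The proof therefore needs no first or second variation, no boundary argument, no concavity of the matrix entropy, no Mazur theorem, and no reduced functional or inversion of the gap–pairing relation. It covers $T=0$ along with $T>0$.

We also complete one step of (iii). In [FHS] a strict inequality is inferred from the fact that $\hat\alpha$ and $\Delta$ have the same support. When $\cosh(\delta/T)>2$, however, one can have $K^{\Delta}(p)=\widetilde K(p)$ with $\Delta(p)\ne0$. Section 5 excludes the case of equality.

The other ingredients are known. Lemma 1 is the classical Gibbs principle, as in Step 1 of the proof of [LR, Lemma 3.1]. Comparing a mean-field functional with its linearization is standard; see [BLS, DGHL]. Large changes on small sets are the "needle variations" of optimal control [PBGM]. The coercivity bound (6) follows [HHSS], and the first step of (iii) is that of [FHS]. We do not revisit the weak-coupling asymptotics of [FHS].

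### 1.4 Standard facts

We use three textbook consequences of Sobolev's inequality for $U\in L^{3/2}$; see [LL, §§11.3–11.5].

**(A)** There is $M\ge0$ with $|Q(\psi)|\le\int(p^2/4+M)|\hat\psi|^2$ for all $\psi\in H^1$. Moreover, $Q$ is weakly sequentially continuous on $H^1$.

**(B)** If $\alpha\in H^1\subset L^3\cap L^6$, then $U\alpha\in L^1\cap L^{6/5}$. The *gap function* $\Delta=-2\hat U*\hat\alpha=-2\widehat{U\alpha}$ satisfies

$$\int U\bar\alpha\beta\,dx=-\frac12\int\bar\Delta\hat\beta\,dp\qquad(\beta\in H^1).$$

If $\alpha_j\rightharpoonup\alpha$ in $H^1$, and hence in $L^3$, then $\Delta_j\to\Delta$ pointwise and boundedly.

**(C)** Let $|\xi|\le K(p)\le C(1+p^2)$. Then $K(-i\nabla)+U$ is either non-negative or has a negative eigenvalue. Indeed, by (A) its form attains its minimum on $\{\psi\in H^1:\|\psi\|_2\le1\}$.

## 2. A single momentum

Define

$$\Phi(E)=E+T\sum_\pm\ln\big(1+e^{-(E\mp\delta)/T}\big),$$

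which means $\max(E,\delta)$ if $T=0$. In both cases $\Phi$ is a primitive of $\tau$.

**Lemma 1.** *Let $\xi\neq0$, $z\in\mathbb C$ and $E=\sqrt{\xi^2+|z|^2}$. For every $2\times2$ matrix $0\le G\le1$,*

$$d(G,z):=f_\xi(G)-2\operatorname{Re}(\bar za)-\xi+\Phi(E)\ \ge\ 0.$$

*Equality is attained, and it implies $a=z/(2k(E))$. If $T>0$, exactly one $G$ gives equality.*

*Proof.* Write the eigenvalues of $G$ as $n_+\le1-n_-$, and put $w=(1-\gamma_+-\gamma_-,\,2a)\in\mathbb R\times\mathbb C=\mathbb R^3$. The sum and the difference of the eigenvalues give

$$\gamma_+-\gamma_-=n_+-n_-,\qquad |w|=1-n_+-n_-.$$

Conversely, any $n_\pm\ge0$ and $w$ satisfying the second relation determine exactly one matrix $0\le G\le 1$. In these variables,

$$f_\xi(G)-2\operatorname{Re}(\bar za)=\xi-E+\big[E|w|-(\xi,z)\cdot w\big]+\sum_\pm\big[(E\mp\delta)n_\pm+T\varphi(n_\pm)\big].$$

By the Cauchy–Schwarz inequality, the first bracket is non-negative and vanishes exactly when $w=|w|(\xi,z)/E$. The last sum has minimum $E-\Phi(E)$ over $n_\pm\in[0,1]$, attained exactly at

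$$n_\pm=\frac12\Big(1-\tanh\frac{E\mp\delta}{2T}\Big).\tag{2}$$

If $T=0$ and $E=\delta$, this means that $n_+\in[0,1]$ is arbitrary. The values (2) give $|w|=\tau(E)\ge0$, so all the brackets can be minimized at once. Then $2a=\tau(E)z/E$. ∎

We call a matrix with $d(G,z)=0$ a *Gibbs matrix for $z$*. We write $G^z$ for the one given by (2), taking $n_+=0$ in the ambiguous case. It depends measurably on $(\xi,z)$.

For $z=0$ and $\xi>0$ we have $\gamma_\pm=n_\pm$. These functions and $\xi-\Phi(|\xi|)$ decay exponentially as $\xi\to+\infty$. Hence $G^0$ is a state, the *normal state*, and the integrand of $\mathcal F$ is integrable for every state. By Lemma 1, $G^0$ minimizes $\mathcal F$ among states with $\alpha=0$.

## 3. Cut and paste: part (ii) and existence

Let $G$ and $G'$ be states, and let $\Delta$ be the gap function of $G$. Expanding the quadratic form $Q$ around $\alpha$ and using (B) gives

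$$\mathcal F(G')-\mathcal F(G)=\frac12\int\big[d(G',\Delta)-d(G,\Delta)\big]dp+Q(\alpha'-\alpha).\tag{3}$$

**Lemma 2.** *For every state $G$ with gap function $\Delta$, every unit cube $B$ and every integer $N\ge1$,*

$$\frac12\int_Bd(G,\Delta)\,dp\le N\big(\mathcal F(G)-\inf\mathcal F\big)+\|U\|_{3/2}\,N^{-2/3}.\tag{4}$$

*Proof.* For measurable $A\subset B$, let $G'$ be the state equal to $G^{\Delta}$ on $A$ and to $G$ elsewhere. Then $\beta=\alpha'-\alpha$ satisfies $|\hat\beta|\le\mathbf 1_A$. Thus $\|\beta\|_\infty\le|A|$ and $\|\beta\|_2^2\le|A|$, so $\|\beta\|_6^6\le|A|^5$. By Hölder's inequality,

$$Q(\beta)\le\|U\|_{3/2}\|\beta\|_6^2\le\|U\|_{3/2}|A|^{5/3}.$$

Since $\mathcal F(G')\ge\inf\mathcal F$, identity (3) gives

$$\frac12\int_Ad(G,\Delta)\,dp\le\mathcal F(G)-\inf\mathcal F+\|U\|_{3/2}|A|^{5/3}.\tag{5}$$

Cut $B$ into $N$ pieces of volume $1/N$ and add the inequalities (5). ∎

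**Proof of (ii).** Let $G$ be a minimizer. Letting $N\to\infty$ in (4) gives $d(G,\Delta)=0$ almost everywhere. By Lemma 1, $a=\Delta/(2K^\Delta)$. Inserting this into $\Delta=-2\hat U*a$ gives (1). If $a\ne0$, then $\Delta\ne0$. ∎

**Proof of existence.** Put $\rho=\gamma_++\gamma_-\ge2|a|^2$ and $\eta=\xi-p^2/2-M-1$. Lemma 1, with $\eta$ in place of $\xi$ and $z=0$, gives

$$f_\xi(G)=(\xi-\eta)\rho+f_\eta(G)\ge(p^2/2+M+1)\rho+\eta-\Phi(|\eta|).$$

Since $\eta$ grows like $p^2/2$, the function $\eta-\Phi(|\eta|)$ is integrable. So (A) yields

$$2\mathcal F(G)\ge\int(1+p^2/4)\rho\,dp-C.\tag{6}$$

Take a minimizing sequence $G_j$ that converges weak-$*$ in $L^\infty$ to some $G$. By (6), $G$ is a state and $\alpha_j\rightharpoonup\alpha$ in $H^1$. By (B), $\Delta_j\to\Delta$ pointwise and boundedly. Letting first $j\to\infty$ and then $N\to\infty$ in (4) shows that $d(G_j,\Delta_j)\to0$ in $L^1_{\rm loc}$. After passing to a subsequence, this also holds almost everywhere.

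It follows that $d(G,\Delta)=0$ almost everywhere:

* If $T=0$, then $d$ is affine in $G$, so $\int_Bd(G,\Delta)=\lim_j\int_Bd(G_j,\Delta_j)=0$ for every unit cube $B$.
* If $T>0$, then for almost every $p$ the continuity of $d$ makes each limit point of $G_j(p)$ a Gibbs matrix for $\Delta(p)$. There is only one such matrix. So $G_j\to G^\Delta$ almost everywhere, and $G=G^\Delta$.

Now (3) and (A) give $\mathcal F(G_j)-\mathcal F(G)\ge Q(\alpha_j-\alpha)\to0$. Hence $G$ is a minimizer. ∎

## 4. Part (i)

By assumption there is $\psi\in H^1$ with

$$e:=\int K^0|\hat\psi|^2dp+Q(\psi)<0.$$

By truncation we may assume that $\hat\psi$ is bounded and vanishes outside a compact set $B$. We take $B\subset\{\xi\ne0\}$ if $T>0$, and $B\subset\{|\xi|>\delta\}$ if $T=0$. The latter is possible because $K^0=\infty$ on $\{|\xi|<\delta\}$. In either case $k$ is finite, positive and continuous near the set of values of $|\xi|$ on $B$.

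Put $z=2K^0\hat\psi$ on $B$ and $z=0$ elsewhere. The trial state $G^{tz}$ equals $G^0$ outside $B$. Let $a_t$ be its off-diagonal entry, and let $E_t=\sqrt{\xi^2+t^2|z|^2}$. As $t\downarrow0$, we have uniformly on $B$

$$a_t=\frac{tz}{2k(E_t)}=t\hat\psi+o(t),\qquad \Phi(E_t)-\Phi(|\xi|)=\int_{|\xi|}^{E_t}\frac{s\,ds}{k(s)}=2t^2K^0|\hat\psi|^2+o(t^2).$$

Since $d(G^{tz},tz)=d(G^0,0)=0$,

$$f_\xi(G^{tz})-f_\xi(G^0)=2t\operatorname{Re}(\bar za_t)-\Phi(E_t)+\Phi(|\xi|)=2t^2K^0|\hat\psi|^2+o(t^2).$$

Therefore $\mathcal F(G^{tz})-\mathcal F(G^0)=t^2e+o(t^2)$, which is negative for small $t$. As $G^0$ is optimal among states with $\alpha=0$, every minimizer has $\alpha\neq0$. ∎

## 5. Part (iii)

Let $\Delta\ne0$ solve (1). Put $E=\sqrt{\xi^2+|\Delta|^2}$, $\hat\alpha=\Delta/(2K^\Delta)$ and $S=\{\hat\alpha\ne0\}$. Then $\Delta$ is the gap function of $\alpha$, so $\alpha\ne0$. On $S$ we have $E>|\xi|$ and $K^\Delta\ge\widetilde K$.

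Suppose that $H=\widetilde K(-i\nabla)+U$ has no negative eigenvalue. Since $\tau\le1$ and $\tau\to1$ at infinity, (C) applies and gives $H\ge0$. By (B),

$$0\le\langle\alpha,H\alpha\rangle=\int_S(\widetilde K-K^\Delta)|\hat\alpha|^2dp\le0.$$

Hence $H\alpha=0$, and $K^\Delta=\widetilde K$ on $S$ after removing a null set. We claim that $S$ is bounded and that $\widetilde K$ equals a constant $\kappa>0$ on $S$.

If $T=0$, then $|\xi|<E\le K^\Delta=\max(|\xi|,\delta)$ on $S$. So $|\xi|<\delta=\widetilde K$ there, which proves the claim.

If $T>0$ and $p\in S$, then $E(p)$ minimizes $k$ on $(|\xi(p)|,\infty)$, so $k'(E(p))=0$. With $c=\cosh(\delta/T)$ we have $k(Tx)=Tx(\cosh x+c)/\sinh x$. The function

$$g(x):=k'(Tx)\sinh^2x=\sinh x\cosh x-x+c(\sinh x-x\cosh x)$$

satisfies

$$g(0)=0,\qquad g'(x)=(2\sinh x-cx)\sinh x.\tag{7}$$

Since $\sinh x/x$ is strictly increasing for $x>0$, $g'$ has at most one positive zero. By Rolle's theorem the same holds for $g$. Thus $E$ is constant on $S$, and the claim follows from $|\xi|<E$ and $\widetilde K=k(E)$.

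The equation $H\alpha=0$ now reads $(\kappa+U)\alpha=0$. Since $\hat\alpha$ has bounded support, $\alpha$ is real analytic. As $\alpha\not\equiv0$, it is non-zero almost everywhere. So $U=-\kappa$ almost everywhere, which contradicts $U\in L^{3/2}(\mathbb R^3)$. ∎

## 6. Two remarks

**Remark 1.** If $T>0$ and $\cosh(\delta/T)\le2$, then (7) gives $g>0$ on $(0,\infty)$. So $k$ is increasing and $\widetilde K=K^0$. The conditions in (i)–(iii) are then all equivalent, which recovers [FHS, Corollary 1].

**Remark 2.** At $T=0$, part (i) does not involve the convention on the level set $L=\{\xi^2+|\Delta|^2=\delta^2\}$. Part (iii) was proved for every choice of $\tau$ on $L$. In (ii) the minimizer itself supplies the value $\tau=1-n_+(p)$ on $L$. We do not claim that this value can be prescribed in advance for every $U$. In each of the following cases $L$ is a null set for every minimizer, so no convention is needed.

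* If $\delta=0$, then $L\subset\{\xi=0\}$.
* If $e^{\varepsilon|x|}U\in L^{3/2}$ for some $\varepsilon>0$, then $\xi^2+|\Delta|^2-\delta^2$ is real analytic and not identically zero.
* Let $U\le0$ and suppose that $|L|>0$. Then $\Delta\ne0$ almost everywhere on $L$, so $U\not\equiv0$. Switch to a different Gibbs matrix on a bounded subset of $L$ of positive measure. This changes $\alpha$ by a non-zero real analytic function $\beta$. By (3) it changes $\mathcal F$ by $Q(\beta)<0$, contradicting minimality.
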